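# The Ramsey number of large fans

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The fan $F_n$ consists of $n$ triangles sharing one vertex. Its Ramsey number $R(F_n)$ is the least $N$ such that every red/blue colouring of $K_N$ contains a monochromatic $F_n$.

Chen, Yu and Zhao [1] proved $9n/2-5\le R(F_n)\le 11n/2+6$, and Dvořák and Metrebian [2] lowered the upper bound to $31n/6+15$. DeBiasio and Wimbish [3] proved $(3+\sqrt3)n-8<R(F_n)\le(5+o(1))n$. The best previous upper bound, due to Mi and Wang [4], is $R(F_n)\le(3+\sqrt3+o(1))n$.

We determine $R(F_n)$ exactly for all large $n$. Put $m=n-1$, and call an integer $D\ge0$ *admissible* if

- $D$ is even and $D(D+2)\le 2m(m-D)$, or
- $D$ is odd and $D(D+1)\le 2m(m-D-1)$.

Let $D_n$ be the largest admissible integer.

**Theorem 1.** For all sufficiently large $n$,
$$R(F_n)=4n+D_n+1.$$

Equivalently, $R(F_n)$ is the largest integer that is either odd and at most $3n+1+\sqrt{3n^2-4n+2}$, or even and at most $3n+\frac32+\sqrt{3n^2-7n+\frac{17}4}$. In particular, for large $n$,
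$$(3+\sqrt3)n-2<R(F_n)<(3+\sqrt3)n .$$
Some restriction on $n$ is necessary, since $R(F_1)=6$. We do not compute the threshold.

**Method and credit.** Section 2 gives the lower bound by refining the four-part construction of [3]. Section 3 analyses an idealised version of the problem with no error terms. Section 4 transfers the outcome to colourings by sampling and deduces a stability statement. Section 5 proves the exact upper bound.

Covering a clique by Hall obstructions goes back to [1, 2]; Lemma 3 is an averaged form of that idea. Applying matching theory in both neighbourhoods of a vertex comes from [3]. The pairs $(S,W)$, a version of Corollary 5, and the closing count in Proposition 8 come from [4]. We use no result of these papers. The only external tools are Hall's theorem, the Erdős–Gallai theorem on degree sequences, Hoeffding's inequality, and the Tutte–Berge formula for the matching number:
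$$\nu(H)=\min_{A\subseteq V(H)}\Big(|A|+\sum_{K\text{ a component of }H-A}\lfloor |K|/2\rfloor\Big).$$

**Notation.** We write $R_v$ and $B_v$ for the red and blue neighbourhoods of $v$. "$X$ is red to $Y$" means that all pairs between $X$ and $Y$ are red. Given integers $\sigma_1+\sigma_2=D$, put
$$a=m+D+2,\qquad r=m-D,\qquad b_i=r+\sigma_i=m-\sigma_{3-i},$$
$$\Lambda_i=mr-(D+2)\sigma_i=mb_i-a\sigma_i=ar-(D+2)b_i. \tag{1}$$
Then $a+r=2n$, $a+b_i=2n+\sigma_i$ and $b_1+b_2=m+r$. When $\sigma_1=\lceil D/2\rceil$:

- an even $D$ is admissible exactly when $\Lambda_1\ge0$;
- an odd $D$ is admissible exactly when $\Lambda_1\ge r-1$, and for odd $D$ we have $\Lambda_2=\Lambda_1+D+2$.

## 2. The lower bound

Let $D=D_n=(\sqrt3-1)n+O(1)$ and $\sigma_1=\lceil D/2\rceil$, so $\Lambda_i=O(n)$. Take disjoint sets $X_1,X_2,Y_1,Y_2$ with $|X_i|=a$ and $|Y_i|=b_i$. They contain $4n+D$ vertices in total. Put $Y=Y_1\cup Y_2$. Make $X_i$ a red clique that is blue to $X_{3-i}\cup Y_{3-i}$.

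We use two facts. First, a bipartite graph with prescribed degrees on one side can be chosen so that the degrees on the other side differ by at most one: assign neighbours cyclically. Second, by the Erdős–Gallai theorem, a sequence of nonnegative integers with even sum and maximum $K$ is a degree sequence if $K\le1$ or if at least $K^2+K$ terms are positive.

**Even $D$.** Give every $x\in X_i$ exactly $r$ red neighbours in $Y_i$, distributed evenly. Write the number of red neighbours of $y\in Y_i$ in $X_i$ as $D+2+w(y)$. By (1), the values $w(y)$ on $Y_i$ sum to $\Lambda_i$. They differ by at most one, so they are nonnegative and bounded. Colour the pairs in $Y$ so that each $y$ has exactly $w(y)$ blue neighbours in $Y$.

**Odd $D$.** Choose $y^*\in Y_1$ and $x^*\in X_2$, and recolour $x^*y^*$ red.

Give $x^*$ a set $P$ of $r-1$ red neighbours in $Y_2$, and every other vertex of $X_2$ exactly $r$, distributing all these edges evenly. Give every vertex of $X_1$ exactly $r$ red neighbours in $Y_1$, so that $y^*$ receives $n$ red edges and the rest are distributed evenly over $Y_1-y^*$.

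Define $w$ as before. Then $w(y^*)=r-1$ and all other values are bounded. They are nonnegative on $Y_1$ because $\Lambda_1\ge r-1$. They are positive on $Y_2$ because their sum there is $\Lambda_2-1\ge m\ge b_2$. The total $\Lambda_1+\Lambda_2-1$ is even. So we can colour $Y$ with blue degrees $w(y)$ in such a way that $y^*$ is blue to $P$: place this star first, and apply the second fact to the remaining degrees.

In both cases, every vertex of $X_i\cup Y_i$ has exactly $m=n-1$ blue neighbours outside the red clique $X_{3-i}$. Hence there is no blue $F_n$. Every vertex has red degree $2n-1$, except for $y^*$, which has red degree $2n$. Since $x^*$ is isolated in the red graph on $R_{y^*}$, there is no red $F_n$. Thus $R(F_n)\ge 4n+D_n+1$.

## 3. Templates

A *template* is a finite set $V$, all of whose elements have the same positive mass, with a symmetric red/blue colouring of $V\times V$. **In this section $|\cdot|$ denotes mass.** Loops are included, so $V=R_v\sqcup B_v$. A vertex is called red or blue according to its loop. Each vertex $v$ comes with disjoint sets $I_v,A_v\subseteq R_v$ and disjoint sets $J_v,C_v\subseteq B_v$ such that

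- **(T1)** $|A_v|+|R_v\setminus I_v|\le2$ and $|C_v|+|B_v\setminus J_v|\le 2$;
- **(T2)** $I_v$ is blue to $R_v\setminus A_v$, and $J_v$ is red to $B_v\setminus C_v$.

In particular, $I_v$ is a blue clique of blue vertices, and any vertex of $R_v$ with a red neighbour in $I_v$ lies in $A_v$. All definitions and statements below also apply with the colours exchanged.

Assume throughout this section that
$$|V|=4+\alpha,\qquad 0.732\le\alpha\le0.733.$$
Put $f(v)=|R_v|-2$ and $g(v)=|B_v|-2$, so $f+g=\alpha$. By (T1), $|A_v|\le1$ and $|I_v|\ge|A_v|+f(v)$. If $f(v)\le0$ we reset $I_v=A_v=\emptyset$, and similarly in the other colour. Thus $I_v\neq\emptyset$ implies $f(v)>0$ and $|I_v|>|A_v|$.

### 3.1 Pairs

A *red pair* $(S,W)$ consists of sets $\emptyset\ne S\subseteq W$ with $S$ red to $W$. Its *slack* is $q=2-|W|$ and its *excess* is $(|S|-q)/2$. Excess at least $\varphi$ implies $q\le1-\varphi$.

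A vertex $x\in S$ is *good* if $I_x\cap W=\emptyset$, and *bad* otherwise. The pair is *good* if every $x\in S$ is good, and *bad* otherwise. Put
$$\delta(x)=|R_x\setminus(W\cup I_x)|,\qquad \theta(x)=q-\delta(x),\qquad U=\bigcup_{x\in S}I_x .$$
Bars denote averages over $x\in S$.

If $g(v)>0$, we call $(J_v,B_v\setminus C_v)$ *the red pair of $v$*, and $g(v)$ its *level*. Its slack is $|C_v|-g(v)$ and its excess is at least $g(v)$. Similarly, if $f(v)>0$, *the blue pair of $v$* is $(I_v,R_v\setminus A_v)$, of level $f(v)$. We call these *vertex pairs*.

**Lemma 2.** Let $(S,W)$ be a red pair of excess at least $\varphi$, and let $x\in S$.

(a) If $x$ is good, then $|A_x|+\delta(x)\le q$, and so $|S\setminus A_x|\ge2\varphi$.

(b) If $x$ is bad, then $S\subseteq A_x$, so $|S|\le1$. Moreover,
$$|I_x\cap W|\ge|W|-2+|A_x|\ge2\varphi,\qquad f(x)\ge|W|-2\ge2\varphi-1,$$
and $(I_x\cap W,\,W\setminus A_x)$ is a blue pair of excess at least $|W|-2$.

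*Proof.* We have $W\subseteq R_x$. In (b), a vertex of $I_x\cap W$ is red to all of $S$, so $S\subseteq A_x$. The remaining statements follow directly from (T1) and (T2). ∎

In particular, **every pair with $|S|>1$ is good**.

**Lemma 3.** Let $(S,W)$ be a good red pair of positive excess, with $s=|S|$ and $f>0$ on $S$. Then $0<\theta<s$ on $S$, and
$$\overline{(s-\theta)(1+f/\theta)}\ \le\ \overline{|B_x\cap U|}. \tag{2}$$
If moreover $f\ge h>0$ on $S$, and $Z$ is a possibly empty set of blue vertices that is blue to $S$, then
$$|Z|+(s-\bar\theta)(1+h/\bar\theta)\le2. \tag{3}$$

*Proof.* For $y\in U$ let $\rho(y)=|R_y\cap S|$. If $y\in I_x$, then $x\in R_y\cap S\subseteq A_x$, so $0<\rho(y)\le\theta(x)\le q<s$. Also $|I_x|=f(x)+\theta(x)$. Integrating with respect to mass,
$$\int_S|I_x|\,\frac{s-\theta(x)}{\theta(x)}\le\int_{x\in S}\int_{y\in I_x}\frac{s-\rho(y)}{\rho(y)}\le\int_U(s-\rho(y))=\int_S|B_x\cap U|.$$
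This is (2). The sets $Z$ and $U$ are disjoint and consist of blue vertices, so they miss $J_x$. Hence $|Z|+|B_x\cap U|\le2$ by (T1). Now (3) follows from the convexity of $\theta\mapsto(s-\theta)(1+h/\theta)$. ∎

**Lemma 4.** Let $(S,W)$ be a good red pair with slack $q$. Let $(L,M)$ be a blue pair with slack $q'$ and excess at least $\varphi>0$, with $M\cap W=\emptyset$. Put
$$s=|S|,\quad \ell=|L|,\quad S^+=\{x\in S:\delta(x)\ge2\varphi\},\quad S^-=S\setminus S^+,\quad p=|S^+|.$$

(a) Suppose $L\cap U=\emptyset$. Then $\delta(x)\ge|R_x\cap L|$ for $x\in S$. Also $|B_y\cap S^-|\le q'$ for good $y\in L$, and $|B_y\cap S^-|\le|C_y|-\ell\le1-\ell$ for bad $y\in L$.

(b) Suppose $L\cap U\ne\emptyset$. Then one of the following holds:

- (b1) $q'\ge2-2q$;
- (b2) $p\ge s-q'$;
- (b3) $\ell\le1$, $p\ge s-q-1+\ell$, and some vertex $y$ has $|J_y|\ge g(y)+\ell\ge2\varphi+2-2q$.

*Proof.* We first make two observations about $y\in L$.

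(i) *If $y$ is bad, then $B_y\cap S^-\subseteq C_y\setminus L$.* Indeed, any $x\in (B_y\cap S)\setminus C_y$ is red to $J_y\cap M$. This set has mass at least $2\varphi$ and consists of red vertices, so $\delta(x)\ge2\varphi$.

(ii) *If $y$ is good and $x\in J_y\cap S^-$, then $I_x$ meets $L$ and $|I_x|>|J_y|$.* Indeed, $x$ is red to $L\setminus C_y$, which has mass at least $2\varphi>\delta(x)$. So $I_x$ contains a vertex of $L\setminus C_y$. That vertex is red to $J_y$, whence $J_y\subseteq A_x$.

Part (a) follows from (i), (ii) and Lemma 2.

For (b), among the $x\in S$ with $I_x\cap L\neq\emptyset$ choose one maximising $|I_x|$. Take $y\in I_x\cap L$. It is blue to $W\setminus A_x$, which has mass at least $2-2q$.

Suppose $y$ is bad. Then $L\subseteq C_y$ and
$$2+g(y)\ge|M|+2-2q\ge (2+2\varphi-\ell)+2-2q.$$
Together with (i), this gives (b3).

Suppose $y$ is good. If $J_y$ misses $W\setminus A_x$, Lemma 2(a) gives (b1). Otherwise some vertex of $J_y$ is blue to $I_x$, so $I_x\subseteq C_y$ and $|J_y|>|C_y|\ge|I_x|>|A_x|$. By (ii) and the choice of $x$, we have $J_y\cap S\subseteq S^+$. Lemma 2(a) now gives $s-|A_x|\le p+q'-|C_y|$, which implies (b2). ∎

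**Corollary 5.** If $(S,W)$ is a good red pair, $(L,M)$ is a good blue pair, and $W\cap M=\emptyset$, then $\min\{s,\ell\}\le q+q'$.

*Proof.* Suppose not, and take $2\varphi=\ell-q'>q$. Then $p=0$ and none of (b1)–(b3) holds. So (a) gives $q\ge\bar\delta\ge\ell(1-q'/s)$, that is, $q/\ell+q'/s\ge1$. This contradicts $s,\ell>q+q'$. ∎

### 3.2 Finding two large cliques

**Proposition 6.** Some good vertex pair has level at least $2\alpha-1$.

*Proof.* Suppose not. Let $\beta\ge\alpha/2$ be the largest level of a vertex pair. If $\beta\ge\alpha$, a pair of level $\beta$ is bad, and Lemma 2(b) gives a good vertex pair of level at least $2\beta-1$, a contradiction. So $h:=\alpha-\beta>0$, and $h\le f,g\le\beta$ everywhere. Note that $3\beta\ge2\beta+h=\alpha+\beta>1$.

No vertex has both of its pairs good. Otherwise $f,g<2\alpha-1$ at that vertex, so $q\le1-g<2f\le\ell-q'$ and likewise $q'<s-q$, contrary to Corollary 5.

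Put $\lambda=\min\{\beta/8,\ \beta-\alpha/2\}$.

**Claim.** *Let $(J_v,W)$ be the red pair of $v$, with slack $q$. Let $S\subseteq J_v$ have mass $s\ge2\beta$, and suppose $(S,W)$ is good. Then either $\bar\theta\le q-f(v)+\lambda$, or $(J_v,W)$ is bad and $\bar\theta\le2-2\alpha-\beta$.*

Write $f=f(v)$ and $g=g(v)$. Apply Lemma 4 to $(S,W)$ and the blue pair $(L,M)$ of $v$, with $\varphi=f$. Here $\ell\ge f$.

We have $q<2f$. Indeed, if $(J_v,W)$ is good, then $g<2\alpha-1$ and $q\le1-g<2f$. If it is bad, then $q\le|J_v|-2g\le1-2g<2f$. Hence $p=0$.

Alternative (b1) would give $1-f\ge q'\ge2g$ and $\ell\ge2\alpha$, so $(L,M)$ would be good of level at least $2\alpha-1$. Alternative (b2) fails because $s-q'\ge2\beta+f-1>0$. In (b3), the red pair of $y$ would be good of level at least $2\alpha-1$.

So (a) applies. With $d=\max_{y\in L}|B_y\cap S|$ we obtain
$$\bar\delta\ge\ell\Big(1-\frac d{2\beta}\Big),\qquad d\le\max\{1-\ell,\ \ell-2f\},\qquad d\le2+\beta-|M|\le\beta+\ell-2f.$$
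If $f\le\ell\le\beta+f$, use the last bound on $d$ and concavity in $\ell$. If $\beta+f<\ell\le1$, the other bound gives $d\le2\beta-f$. In both cases
$$\bar\delta\ge\frac{f(\beta+f)}{2\beta}=f-\frac{f(\beta-f)}{2\beta}\ge f-\lambda.$$
If $\ell>1$, then $(L,M)$ is good, so $(J_v,W)$ is bad. Thus $2\beta\le1$, $q\le1-2g$ and $d\le q'\le1-f$. It follows that $\bar\delta\ge2\beta+f-1$ and $\bar\theta\le2-\alpha-g-2\beta\le2-2\alpha-\beta$. This proves the Claim.

Suppose first that some vertex pair of level $\beta$ is good; say it is red. Then $\beta<2\alpha-1$, so $0.267\le h\le0.367$ and $\lambda<0.06$. The Claim gives $\bar\theta\le1-\alpha+\lambda\le0.328$ and $s-\bar\theta\ge2\beta+h-\lambda\ge1.404-h$. But $(1.404-h)(1+h/0.328)>2.06$ on this interval, contrary to (3).

So we may assume there is a bad blue vertex pair $(Z,W_0)$ of level $\beta$. Let $v\in Z$ be bad, and let $(J_v,W)$ be its red pair. Put $z=|Z|\in[\beta,1]$, $c=|C_v|\le 1$ and $S=J_v\cap W_0$. By Lemma 2(b),
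$$s\ge2\beta-z+c\ge2\beta,\qquad q=c-g(v),\qquad s-q\ge2\beta+h-1>0. \tag{4}$$

*Case 1: $(S,W)$ is good.* If $\bar\theta\le2-2\alpha-\beta$, then $\bar\theta\le0.17$ and $h\ge\bar\theta+0.196>2\bar\theta$. The left side of (3) is then at least $\beta+3(2\beta-0.17)>2$, a contradiction.

Otherwise put $t=1-\alpha+\lambda$. The Claim and (4) give $\bar\theta\le t$ and $s-\bar\theta\ge2\beta-t+1-z$. So (3) implies $(2\beta-t)(1+h/t)\le1$. This remains true if $t$ is increased, and it can be written as
$$(2\beta-t)(t+h)\le t.$$
If $\beta\le0.42$, take $t=\beta+1-3\alpha/2$. We get $0.633(\beta+0.098)\le\beta-0.098$, which forces $\beta>0.43$. If $0.42\le\beta\le0.733$, take $t=1-\alpha+\beta/8$. We get
$$(15\beta/8-0.268)(1-7\beta/8)-0.268-\beta/8\le0.$$
The left side is concave in $\beta$ and positive at both endpoints, a contradiction.

*Case 2: some $x\in S$ is bad.* Then $J_v\subseteq A_x$, so $2\beta\le s\le1$ and $|A_x|\ge c+h$. Also $|I_x|\ge2\beta+h>1$, so the blue pair $(I_x,M)$ of $x$ is good.

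Let $K=I_x\cap(W_0\setminus C_v)$. Since $W_0\setminus C_v\subseteq W\subseteq R_x$, (T1) gives
$$|K|\ge2\beta-z-c+|A_x|>0.$$
The set $Z$ lies in $B_x$, consists of blue vertices, and is blue to $K$. Hence $(K,M\cup Z)$ is a good blue pair. Its slack $q_2$ satisfies $0\le q_2\le|A_x|-h-z\le t$, where now $t=1-h-z$. With $\kappa=4\beta+2h-2>0$, (4) gives
$$|K|-q_2\ge\kappa+t+1-s>0 .$$
Apply (3) to this pair, with colours exchanged and with $S$ in the role of $Z$. It gives
$$1\ge(\kappa+t)(1+h/t)\ge(\sqrt\kappa+\sqrt h)^2.$$
However, $\sqrt\kappa+\sqrt h\ge\sqrt{2\beta-0.536}+\sqrt{0.732-\beta}$. This is concave and exceeds $1$ at both ends of the interval $0.366\le\beta\le0.5$, a contradiction. ∎

**Proposition 7.** Let $(S,W)$ be a good vertex pair of maximum level $\gamma$, and suppose it is red. Then $f(x)\le0$ for some $x\in S$.

*Proof.* Suppose $f>0$ on $S$. We have $\gamma\ge2\alpha-1\ge0.464$, $q\le1-\gamma$ and $s\ge2\gamma+q$. Put
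$$e(x)=2-|B_x\cap U|,\qquad \eta=\max\{0,1-2\gamma\},\qquad \mu=\max\{\gamma,1-\gamma\}.$$

**Step 1.** *Every $x\in S$ has $e(x)\ge g(x)-\eta$. If $g(x)>\mu$, then $e(x)\ge3g(x)-1$.*

Since $e\ge0$, we may assume $g=g(x)>0$. Let $(J_x,W')$ be the red pair of $x$, and put $\psi=|W'|-2=g-|C_x|$. By (T1),
$$e(x)\ge g-\psi+|W'\setminus(J_x\cup U)|. \tag{5}$$
If the pair is good, then $\psi\le0$ and $g\le\gamma$, and we are done. So suppose it is bad, whence $\psi\ge2g-1$. If $\psi\le\eta$, then $g\le\mu$ and we are again done.

Suppose $\psi>\eta$. Lemma 2(b) gives a blue pair $(L,M)$ inside $W'\setminus J_x$, with excess at least $\psi$ and $|L|\ge2g\ge2\psi$. By (5), it suffices to show that $|M\setminus U|\ge2\psi$.

This is clear if $L\cap U=\emptyset$, so take $y\in L\cap I_{x_1}$ with $x_1\in S$. If $y$ is bad, then $J_y\cap M$ misses $U$ and has mass at least $2\psi$. If $y$ is good, then $|M\setminus C_y|\ge2\psi$, and we show that this set misses $U$.

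Suppose it contains a vertex of $I_{x_2}$, with $x_2\in S$. That vertex is red to $J_y$, so $J_y\cap W\subseteq A_{x_2}$. Either $J_y$ misses $W\setminus A_{x_1}$, or $I_{x_1}\subseteq C_y$ and so $|C_y|\ge|A_{x_1}|$. In both cases
$$|C_y|+|W\setminus(A_{x_1}\cup J_y)|\ge|W|-q=2-2q.$$
Since $y$ is blue to $W\setminus A_{x_1}$, Lemma 2(a) bounds the left side by $2-|M|\le1-\psi$. Thus $\psi\le2q-1\le\eta$, a contradiction.

**Step 2.** *We have $\gamma<0.52$, $q>0.29$ and $\bar\delta<0.7(\alpha-\gamma)$.*

For $x\in S$ put $\varrho=(s-\theta)/\theta\ge1$ and $H=s-\theta+f\varrho+e$. By (2), $\bar H\le2$. Step 1 gives
$$H\ge2\gamma+\delta+\min\{3\alpha-1,\ \alpha-\eta+(\alpha-\mu)(\varrho-1)\}. \tag{6}$$
Indeed, if $f\ge\alpha-\mu$, use $e\ge\alpha-f-\eta$. If $0<f<\alpha-\mu$, use $e\ge3(\alpha-f)-1$, linearity in $f$, and $3\mu-1\ge\mu$.

If $\gamma\ge0.52$, then $\varrho\ge13/6$, and (6) gives $H\ge\min\{2\gamma+3\alpha-1,\ (5\gamma+13\alpha)/6\}>2$ when $\gamma\le\alpha$. When $\gamma>\alpha$, Step 1 gives $H\ge2\gamma+\alpha>2$ directly. So $\gamma<0.52$, and (6) yields
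$$H\ge2\gamma+\delta+\min\{1.196,\ 0.66+0.196(\varrho-1)\}.$$
If $q\le0.29$, then $\varrho\ge3.2$ and $H>2.01$. So $q>0.29$.

Finally, $0\le\delta<0.536$ and $\varrho\ge(0.928+\delta)/(0.536-\delta)\ge1.73+5\delta$. Hence $H\ge2\gamma+0.8+1.7\delta$. If $\bar\delta\ge0.7(\alpha-\gamma)$, then $\bar H\ge0.81\gamma+0.8+1.19\alpha>2.04$, a contradiction.

**Step 3.** Let $(L,M)$ be the blue pair of the vertex that defines $(S,W)$. Its level is $\varphi=\alpha-\gamma\in[0.212,0.268]$, and $\ell\ge\varphi$. By Step 2, $s>1.218$, so
$$2(s-1+\varphi)\ge0.7s,\qquad s-0.52+\varphi\ge0.7s. \tag{7}$$
We use Lemma 4 to show that $\bar\delta\ge0.7\varphi$, contradicting Step 2.

Suppose $L\cap U\neq\emptyset$. Alternative (b1) fails because $1-\varphi<2\gamma$. Alternative (b2) gives $p\ge s-1+\varphi$. In (b3), the red pair of $y$ is good, so $g(y)\le\gamma$ and $\ell\ge2\alpha-\gamma$. Then $p\ge s-2+2\alpha\ge s-1+\varphi$. In either case $s\bar\delta\ge2\varphi(s-1+\varphi)$, and (7) applies.

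Suppose $L\cap U=\emptyset$. If $\ell\ge2\varphi$, then (a) gives
$$s\bar\delta\ge2\varphi p+\ell\max\{0,\ s-p-(1-\varphi)\}\ge2\varphi(s-1+\varphi),$$
and (7) applies again.

If $\ell<2\varphi$, then $q'<0$, so every $y\in L$ is bad, and
$$|B_y\cap S^-|\le\min\{g(y)+\ell-2\varphi,\ |C_y|-\ell\}.$$
If the red pair of $y$ is good, then $g(y)<0.52$. If it is bad, then $g(y)+|C_y|\le|J_y|\le1$, so the minimum is at most $1/2-\varphi$. In both cases the minimum is at most $0.52+\ell-2\varphi$. Therefore
$$s\bar\delta\ge\ell(s-0.52+2\varphi-\ell)\ge\varphi(s-0.52+\varphi)\ge0.7\varphi s.\qquad∎$$

**Proposition 8.** After exchanging the colours if necessary, there are vertices $u,v$ such that $J_u$ and $J_v$ are disjoint and have mass at least $\sqrt3-o(1)$. The error depends only on $\alpha$ and tends to $0$ as $\alpha\to\sqrt3-1$.

*Proof.* Take $(S,W)$ and $x$ from Proposition 7, so $g(x)\ge\alpha$. Suppose the red pair of $x$ is bad. Lemma 2(b) gives a good blue pair $(L,M)$ in $B_x$ of excess at least $2\alpha-1$. Then $q,q'\le0.536$ while $s-q,\ \ell-q'\ge0.928$, contrary to Corollary 5.

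So the red pair of $x$ is good, and $\gamma\ge\alpha$. We have found good red vertex pairs $(S_1,W_1)$ and $(S_2,W_2)$ with
$$W_1\cap W_2=\emptyset,\qquad q_i\le1-\alpha,\qquad s_i\ge2\alpha+q_i.$$
By Lemma 2(a), each vertex of $S_i$ is red to mass at most $q_i$ of $S_{3-i}$.

We claim that every vertex $y$ has $|B_y\cap S_i|\le1$ for some $i$. Otherwise, by (T1), $J_y$ meets one of the two sets, say $S_1$. Then $(B_y\cap S_2)\setminus C_y$ is nonempty, is red to $J_y$, and has mass at most $q_1$. Thus $|C_y|>1-q_1$, $|J_y\cap S_2|\le q_1$ and $|J_y\cap S_1|\le q_2$. So $|C_y|+|B_y\setminus J_y|>3-2q_1-q_2>2$, contrary to (T1).

Partition $V\setminus(W_1\cup W_2)$ into $P_1,P_2$ so that $|B_y\cap S_i|\le1$ for $y\in P_i$. Such a $y$ has $|R_y\cap S_i|\ge s_i-1>q_i$, so it lies in no $I_x$ with $x\in S_i$. Counting red pairs and using Lemma 2(a) gives $|P_i|(s_i-1)\le s_iq_i$. Adding the masses of $W_1,W_2,P_1,P_2$, we get
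$$\alpha\le\sum_{i=1}^2\frac{q_i}{s_i-1}\le\sum_{i=1}^2\frac{q_i}{q_i+2\alpha-1}.$$
Each summand on the right is strictly increasing in $q_i\le1-\alpha$. Its maximum $(1-\alpha)/\alpha$ equals $\alpha/2$ at $\alpha=\sqrt3-1$. Hence $q_i=1-\alpha-o(1)$ and $s_i\ge\sqrt3-o(1)$. ∎

## 4. Stability

From now on $|\cdot|$ denotes cardinality. Suppose that, for infinitely many $n$, there is a colouring of $K_N$ with no monochromatic $F_n$, where $N=4n+D$ and $D=D_n+1$. Thus $D$ is not admissible and $N=(3+\sqrt3)n+O(1)$. Asymptotic notation refers to this sequence and is uniform over vertices.

By the Tutte–Berge formula, each $v$ has disjoint sets $A_v,I_v\subseteq R_v$ with $|A_v|+|R_v\setminus I_v|<2n$. Here $I_v$ contains one vertex from each odd component of the red graph on $R_v\setminus A_v$. So $I_v$ is a blue clique, and each vertex of $R_v\setminus A_v$ has at most one red neighbour in $I_v$. Define $C_v,J_v\subseteq B_v$ in the same way.

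**Lemma 9.** After exchanging the colours if necessary, there are two disjoint red cliques of size at least $(\sqrt3-o(1))n$.

*Proof.* Take a maximal family of disjoint blue cliques of size $\lceil\sqrt N\rceil$. Call their vertices blue and all other vertices red. A blue clique then contains at most $\sqrt N$ red vertices, and a red clique contains at most $\sqrt N$ blue vertices.

Sample $k=\lfloor N^{1/5}\rfloor$ vertices independently and uniformly. With probability $1-o(1)$, the following statements and their colour-exchanged versions hold.

1. The sampled vertices are distinct. For every sampled $v$, all sampled vertices of $I_v$ are blue, and no red edge in the sample joins $I_v$ to $R_v\setminus A_v$. (The failure probability is $O(k^2/\sqrt N+k^3/N)$.)
2. For all sampled $u,v$, each of $R_v,A_v,I_v,I_u\cap I_v$ has density in the sample within $k^{-1/3}$ of its density in $K_N$. (Use Hoeffding's inequality and a union bound.)

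Fix such a sample and restrict all the sets to it. Give each sampled $v$ a loop of its own colour, and add $v$ to $A_v$ or $C_v$ accordingly. Give each vertex mass $(1-k^{-1/4})N/(nk)$. The result is a template with $\alpha\to\sqrt3-1$.

By Proposition 8 and statement 2, two of the original cliques $J_u,J_v$ have size at least $(\sqrt3-o(1))n$ and share $o(n)$ vertices. Delete the common vertices. ∎

**Lemma 10.** The vertex set has a partition $V_1\cup V_2$, with $V_i=X_i\sqcup Y_i$, such that:

(a) $X_i$ is a red clique, $|X_i|=(\sqrt3+o(1))n$, and $|Y_i|=(\frac{3-\sqrt3}2+o(1))n$;

(b) every vertex of $Y_i$ has at most $m$ blue neighbours in $X_i$, and all but $o(n)$ of them (the *typical* ones) have $n-o(n)$;

(c) every blue clique has $o(n)$ vertices;

(d) every vertex of $V_i$ has $o(n)$ red neighbours in $X_{3-i}$.

*Proof.* Take disjoint red cliques $X_1,X_2$ of equal size $a_0=(\sqrt3+o(1))n$, and put $r_0=2n-a_0$. We will use the following observation.

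**(E)** *For $x\in X_i$, no red matching joins $r_0+1$ vertices of $R_x\setminus X_i$ to $X_i-x$.*

Otherwise, pairing up the rest of $X_i-x$ would complete a red $F_n$.

A vertex of $X_i$ has at most $r_0+1<n/2$ red neighbours in $X_{3-i}$, as we see by pairing within the two cliques. So any $n$-subsets of $X_1$ and $X_2$ are joined by a blue perfect matching. Thus every vertex has at most $m$ blue neighbours in some $X_i$. Assign the vertices outside $X_1\cup X_2$ to $Y_1,Y_2$ accordingly.

Each $y\in Y_i$ has at least $a_0-m>r_0+1$ red neighbours in $X_i$. By (E) and greedy matching, each $x\in X_i$ has at most $r_0$ red neighbours in $Y_i$. Counting red edges gives $|Y_i|(a_0-m)\le a_0r_0$, so $|Y_i|\le(\frac{3-\sqrt3}2+o(1))n$.

Given the value of $N$, this count is asymptotically tight for both $i$. This proves (a) and (b). It also shows that all but $o(n)$ vertices $x\in X_i$ have $r_0-o(n)$ red neighbours in $Y_i$.

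Fix $\varepsilon>0$, and let $Q$ be the set of vertices of $V_{3-i}$ with at least $\varepsilon n$ red neighbours in $X_i$. Each such $x$ has $o(n)$ red neighbours in $Q$. Otherwise, greedily matching some of these first and then those in $Y_i$ contradicts (E). As $\varepsilon$ is arbitrary,
$$\text{there are }o(n^2)\text{ red edges between }X_i\text{ and }V_{3-i}. \tag{8}$$

By (8), all but $o(n)$ vertices of $V_i$ are blue to all but $o(n)$ vertices of $X_{3-i}$. A blue clique of linear size in $Y_i$ would contain a typical vertex $y$ with this property. Then $y$ has $n$ blue neighbours in $V_i$ with the property, and they can be matched greedily into $B_y\cap X_{3-i}$, giving a blue $F_n$. This proves (c).

A maximal red matching in $R_v$ leaves a blue clique uncovered. So (c) shows that all red degrees are at most $2n+o(n)$.

For (d), fix $v$ and put $W=B_v\setminus C_v$. Then
$$|J_v|\ge|B_v|-2n>0.7n,\qquad |J_v|+|W|\ge2|B_v|-2n\ge(2\sqrt3-o(1))n.$$
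There are $O(n)$ blue edges between $J_v$ and $W$, so the red degree bound gives $|W|\le2n+o(n)$. Hence $|J_v|>1.46n$, and $J_v$ has linearly many vertices in some $X_j$.

By (8), $|W\cap V_{3-j}|=o(n)$, so $|J_v\cap X_j|>0.8n$. A typical vertex of $Y_j$ has fewer than $0.74n$ red neighbours in $X_j$, so it is not in $W$. Thus $|W\setminus X_j|=o(n)$, while $|W|\ge(\sqrt3-o(1))n$. So $v$ is blue to all but $o(n)$ vertices of $X_j$. By (a) and (b), $v\in V_{3-j}$. ∎

## 5. The exact upper bound

Let $H_i$ be the blue graph on $V_i$. Put $\sigma_i=|V_i|-2n=(\frac{\sqrt3-1}2+o(1))n$, with $\sigma_1\ge\sigma_2$. Then $\sigma_1+\sigma_2=D$, and we use the notation (1).

**Lemma 11.** All degrees of $H_i$ lie between $\sigma_i$ and $m$, and $\nu(H_i)\le b_i$.

*Proof.* If $v\in V_i$ has $n$ blue neighbours in $V_i$, they can be matched greedily into $B_v\cap X_{3-i}$ by (d), giving a blue $F_n$.

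If $v$ has degree less than $\sigma_i$ in $H_i$, choose $2n$ red neighbours of $v$ in $V_i$. More than $1.3n$ of them lie in $X_i$. A maximal red matching among those in $Y_i$ leaves $o(n)$ vertices, by (c). By (b), these can be matched greedily to chosen vertices of $X_i$. Pairing up the rest gives a red $F_n$.

Now put $j=3-i$, and suppose $H_i$ has a matching of size $b_i+1=n-\sigma_j$, with vertex set $E$. Then $|E|<1.3n<|X_j|$. For $z\in E$ let $\rho(z)=|R_z\cap X_j|$. By averaging, some $x\in X_j$ satisfies
$$\sum_{z\in R_x\cap E}1/\rho(z)<1.$$
So every nonempty $P\subseteq R_x\cap E$ contains a vertex $z$ with $\rho(z)>|P|$. By Hall's theorem, $R_x\cap E$ has a red matching into $X_j-x$.

Put $t=|R_x\cap E|$. Extending this matching greedily and using (E) gives $t+|R_x\cap Y_j|\le r_0$. Equivalently, $|B_x\cap Y_j|\ge\sigma_j+t$.

Keep $n-\sigma_j-t$ edges of the blue matching that lie in $B_x$. Each uses at most one vertex of $X_i$. By (d), we can match $\sigma_j+t$ vertices of $B_x\cap Y_j$ greedily to unused vertices of $B_x\cap X_i$. This gives a blue $F_n$. ∎

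Let $A^i$ attain the minimum in the Tutte–Berge formula for $H_i$, and put $k_i=b_i-|A^i|\ge0$. The non-singleton components of $H_i-A^i$ contain at most $3k_i$ vertices in total. Since $H_i-A^i$ has $a+k_i$ vertices, at least $a-2k_i$ of them are isolated. Counting their edges to $A^i$ gives $(a-2k_i)\sigma_i\le(b_i-k_i)m$, that is,
$$\Lambda_i\ge k_i(m-2\sigma_i)\ge0. \tag{9}$$
If $D$ is even, then (9) and $\sigma_1\ge D/2$ show that $D$ is admissible, a contradiction.

So **$D$ is odd**. Since $D$ is not admissible and $r<D+2$, (9) forces $\sigma_1=(D+1)/2$, and
$$\Lambda_1\le r-2,\qquad \Lambda_2=\Lambda_1+D+2\le m. \tag{10}$$

By (9), $k_i\le3$, so $H_i-A^i$ has $O(1)$ edges. Counting again gives $(a+k_i)\sigma_i-O(1)\le(b_i-k_i)m$. Thus $k_i(m+\sigma_i)\le m+O(1)$, and $k_i=0$.

Hence $V_i\setminus A^i$ is a red clique of size $a$. It contains more than $n$ vertices of $X_i$, and therefore no typical vertex of $Y_i$. So it differs from $X_i$ in $o(n)$ vertices. Replace $X_i$ by this clique and $Y_i$ by $A^i$. Lemma 10(c) and (d) still hold, and now $|X_i|=a$ and $|Y_i|=b_i$.

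Put $Y=Y_1\cup Y_2$, and define
$$w(x)=r-|R_x\cap Y_i|\quad(x\in X_i),\qquad w(y)=m-|B_y\cap X_i|\quad(y\in Y_i).$$
By Lemma 11 and (1), we have $w\ge0$ and, for $y\in Y_i$,
$$\sum_{v\in V_i}w(v)=\Lambda_i,\qquad |B_y\cap Y_i|\le w(y),\qquad |R_y\cap X_i|=D+2+w(y). \tag{11}$$

**Lemma 12.** Every $v\in V_i$ has at most $m$ blue neighbours outside $X_{3-i}$.

*Proof.* Let $j=3-i$. Suppose $y\in Y_j$ has $t$ blue neighbours in $X_j$. It then has at least $\sigma_j-t$ blue neighbours in $Y_j$, each with $w\ge1$. So $(m-t)+(\sigma_j-t)\le\Lambda_j\le m$, and $t\ge\sigma_j/2$. Also, all but $o(n)$ vertices of $Y_j$ have $w\le\sqrt n$.

Given $n$ blue neighbours of $v$ outside $X_j$, match them greedily into $B_v\cap X_j$, using (d). First match those in $Y_j$ with $w>\sqrt n$, then the others in $Y_j$ (fewer than $0.64n$), and then those in $V_i$. This gives a blue $F_n$. ∎

Lemma 12 has the following consequences.

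- Every $v\in V_i$ has at least $2n-1$ red neighbours outside $X_{3-i}$.
- Every $x\in X_1\cup X_2$ has at least $r$ red neighbours in $Y$.
- Every $y\in Y$ has at most $w(y)$ blue neighbours in $Y$.

**Lemma 13.** Every $y\in Y_i$ has red degree $2n-1$ and has no red neighbour in $X_{3-i}$.

*Proof.* Put $X'=R_y\cap X_i$ and $Y'=R_y\cap Y$, so $|X'|+|Y'|\ge2n-1$.

By (10) and (11), at least $b_1-r=\sigma_1$ vertices of $Y_1$ have $w=0$. These are red to all the rest of $Y$. It follows that, after deleting any two or fewer vertices, $Y'$ has a red matching missing at most one vertex. To see this, take a maximal red matching among the other vertices of $Y'$. By (c) it leaves $o(n)$ of them, which we match to these special vertices. Then pair up the remaining special vertices.

Next, at least two vertices of $Y'$ have a red neighbour in $X'$. Suppose not. By (11), $2|B_y\cap Y_i|\le\Lambda_i\le m$, so $|Y'\cap Y_i|\ge b_i-1-m/2>1$. Thus some vertex of $Y_i$ is blue to $X'$. This gives $|X'|\le m$ and $w(y)\le r-2$.

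All red neighbours of $X'$ in $Y$ then lie in a set of at most $w(y)+2\le r$ vertices: $y$, its blue neighbours in $Y$, and at most one other vertex. Each vertex of $X'$ has at least $r$ red neighbours in $Y$. So $|X'|=m$, and $r$ vertices of $Y$ are red to all of $X'$. By (d) they lie in $Y_i$, and by (11) each has $w\ge r-2$. This contradicts (10).

Consequently, $X'\cup Y'$ has a red matching missing at most one vertex, even after the deletion of any one vertex of $Y'$. (Use one edge between the two parts if both have odd size.) Since there is no red $F_n$, we have $|X'|+|Y'|=2n-1$.

Suppose $y$ has a red neighbour $x\in X_{3-i}$. If $x$ has a red neighbour $y'\in Y'$, then $xy'$ and a red perfect matching of $X'\cup Y'-y'$ give a red $F_n$. So $y$ is blue to every other red neighbour of $x$ in $Y$.

If $i=1$, this gives $w(y)\ge r-1$. If $i=2$, the $r-w(x)$ red neighbours of $x$ in $Y_1$ each have $w\ge1$, so $\Lambda_1\ge r$. Both conclusions contradict (10). ∎

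By Lemma 13, all red neighbours in $Y$ of a vertex $x\in X_i$ lie in $Y_i$. There are at least $r$ of them, and at most $r$ because $w(x)\ge0$. So $x$ has exactly $a-1+r=2n-1$ red neighbours outside $X_{3-i}$.

Deleting the red edges between $X_1$ and $X_2$ therefore leaves a $(2n-1)$-regular red graph on $4n+D$ vertices. This is impossible, since both numbers are odd.

Hence $R(F_n)\le4n+D_n+1$ for all large $n$. Together with Section 2, this proves Theorem 1. ∎
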